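\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\6}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

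\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\bigskip}

\begin{document}

\begin{center}
{\LARGE\bf
K\"ahler potentials without automorphy\\[3mm]
and embeddings into Hopf manifolds}\footnote{{\bf Keywords:}
locally conformally K\"ahler manifold, Hopf manifold,
plurisubharmonic function, ends of a covering, Monge--Amp\`ere operator.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32Q40, 32U05.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.72\linewidth}
{\bf Abstract}\\
By a theorem of Ornea and Verbitsky, a compact complex manifold $M$
of dimension at least $3$ embeds into a linear Hopf manifold if it
has a covering with a proper, positive K\"ahler potential which is
automorphic, that is, multiplied by constants under the deck
transformations. We remove all these conditions on the potential.
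A compact complex manifold $M$, $\dim M\geq 2$, embeds into a linear
Hopf manifold if and only if some Galois covering of $M$ with more
than one end carries a strictly plurisubharmonic function. This
function can have arbitrary growth, and $M$ is not assumed to be
locally conformally K\"ahler. Such a covering always has exactly
two ends, and carries a proper automorphic potential.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A linear Hopf manifold is a quotient
$(\C^k\setminus 0)/\langle A\rangle$, where $A\in GL(k,\C)$ has its
spectrum in the open unit disc. In locally conformally K\"ahler (LCK)
geometry these manifolds play the role of projective spaces.
The analogue of Kodaira's theorem is due to Ornea and Verbitsky
\cite{OV1}. Suppose that a covering of a compact complex manifold
$M$, $\dim M\geq 3$, carries a strictly plurisubharmonic function
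which is positive, proper and automorphic. Then $M$ is a
submanifold of a linear Hopf manifold.

Three of these hypotheses have since been relaxed by the same
authors. An improper automorphic potential can be replaced by a
proper one \cite{OV2}, and a non-positive one by a positive one
\cite{OV4}. The case of surfaces was reduced in \cite{OV3} to the
global spherical shell conjecture, a proof of which has recently been
announced (\cite{Op}, see also \cite{Li}). All these results assume
automorphy. It is this condition which gives the LCK metric and the
compact pseudoconvex hypersurfaces on which the proof rests. In the
earlier work of Kato, a holomorphic contraction \cite{Ka1} or such a
hypersurface \cite{Ka2} is likewise a part of the data.

We show that automorphy can be dropped as well. All that remains of
the hypotheses on the potential is a topological consequence of
properness: the covering is disconnected at infinity. Our main
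result (Theorem \ref{main}) is the following.

\begin{quote}\em
A compact complex manifold $M$, $\dim M\geq 2$, embeds into a linear
Hopf manifold if and only if it has a Galois covering with more than
one end which carries a strictly plurisubharmonic function.
\end{quote}

For example, it suffices that holomorphic functions separate the
points of some infinite cyclic covering of $M$ (Corollary \ref{separable}).
The statement fails for curves, for coverings with one end, and for
functions defined on only one half of the covering (Remarks
\ref{sharp1} and \ref{sharp2}). For surfaces, our proof does not use
the global spherical shell conjecture.

Over a compact K\"ahler manifold, coverings with several ends are
studied by means of harmonic functions of finite energy, which turn
out to be pluriharmonic (see \cite{NR}). This tool is not available
here, and we use Monge--Amp\`ere envelopes instead. In Section
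\ref{ends} they serve to exclude infinitely many ends, and to attach
a pseudoeffective class to an infinite cyclic covering. In Section
\ref{potential} we apply this to all subvarieties of $M$, deduce that
the class is nef, and construct an automorphic potential. The
embedding is obtained in Section \ref{embedding}.

\subsection{Basic definitions}

Manifolds and coverings are connected, unless they are obtained by
pull-back. We identify functions and forms with their lifts to a
covering. We write ``psh'' for ``plurisubharmonic'', and
$dd^c=2\sqrt{-1}\,\6\bar\6$. A {\bf strictly psh} function is a smooth
function $\psi$ with $dd^c\psi>0$. Throughout, $\kappa$ is a smooth
convex function on $\R$ which vanishes on $(-\infty,0]$ and has
$\kappa'>0$ on $(0,\infty)$.

\begin{definition}
A {\bf proper LCK potential} on a Galois covering $\tilde M$ of a
compact complex manifold is a proper, strictly psh function
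$\phi:\tilde M\to\R^{>0}$ which each deck transformation multiplies
by a constant (\cite{OV1}). The form $\phi^{-1}dd^c\phi$ is then an
LCK metric on the base.
\end{definition}

\begin{definition}
A smooth closed real $(1,1)$-form $\alpha$ on a compact complex
manifold $N$ is {\bf pseudoeffective} if $\alpha+dd^cf\geq0$ for some
quasi-psh function $f\not\equiv-\infty$.
\end{definition}

We shall use the following known results.

\medskip

{\bf Lamari's lemma} (\cite[Lemme 3.3]{La}). Let $m=\dim N\geq 2$. If
$\alpha$ is not pseudoeffective, there is a Hermitian form $\eta$
with $dd^c\eta^{m-1}=0$ (a Gauduchon metric) such that
$\int_N\alpha\wedge\eta^{m-1}<0$.

\medskip

{\bf Demailly's regularization} (\cite{De}). If $\alpha$ is
pseudoeffective, $\omega$ is a Hermitian form and $\delta>0$, then
$\alpha+dd^cf\geq-\delta\omega$ for some quasi-psh function $f$ which
is smooth outside a nowhere dense analytic subset.

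\medskip

{\bf Bedford--Taylor theory} (\cite{BT1,BT2}; see also \cite{GZ}).
Locally bounded psh functions belong to $W^{1,2}_{loc}$. For such a
function $h$ and a closed positive current $T$, the current
$dd^ch\wedge T:=dd^c(hT)$ is closed and positive. The operator
$(dd^c\,\cdot\,)^m$ is continuous along uniformly bounded sequences
which increase almost everywhere to a psh function. On a ball in
$\C^m$, the largest psh function with given continuous boundary values
is continuous up to the boundary and solves $(dd^ch)^m=0$. Finally,
if $T$ has bidimension $(p,p)$ and $h,v$ are locally bounded and psh,
then
\begin{equation}\label{max}
T\wedge(dd^c\max(h,v))^p\geq
\one_{\{h\geq v\}}T\wedge(dd^ch)^p+\one_{\{h<v\}}T\wedge(dd^cv)^p.
\end{equation}

{\bf Ends} (see \cite{SW}). If a Galois covering of a compact manifold
has more than one end, then it has two ends or a Cantor set of ends.
It has two ends exactly when the quotient of the deck group by some
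finite normal subgroup is $\Z$ or the infinite dihedral group.

\section{Plurisubharmonic functions on coverings with several ends}
\label{ends}

\subsection{Functions vanishing on one side}

In this section $N$ is a compact complex manifold of dimension
$m\geq2$ with a Hermitian form $\omega$, and $X\to N$ is a Galois
covering with group $\Gamma$. A {\bf height function} is a smooth,
proper, surjective map $t:X\to\R$ such that $dt$ and $dd^ct$ are
bounded with respect to $\omega$. Since we shall work on resolutions
of subvarieties, we need a slight weakening of strict
plurisubharmonicity.

\begin{definition}
A smooth psh function $\psi>0$ on $X$ is {\bf admissible} if it is
strictly psh outside a nowhere dense analytic subset, and on each
compact set the forms $d\psi\wedge d^c\psi$, $dt\wedge d^ct$,
$\pm dd^ct$ are bounded above by a multiple of $dd^c\psi$.
\end{definition}

Positive strictly psh functions are admissible, and positivity can be
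achieved by passing to $e^\psi$. If $\psi$ is admissible and
$F\in C^\infty(\R^2)$, then on each compact set
\begin{equation}\label{adm}
-C\,dd^c\psi\leq dd^cF(t,\psi)\leq C\,dd^c\psi .
\end{equation}

Fix a height function $t$ and an admissible function $\psi$. Let
$\calp_+$ be the cone of continuous psh functions $f\geq0$ on $X$
which vanish on $\{t\leq a\}$ for some $a=a(f)$, and let
\[
V_+:=\bigcup_{f\in\calp_+}\{f>0\}.
\]
Replacing $t$ by $-t$, we define $\calp_-$ and $V_-$. Each statement
below has a mirror version obtained in this way. The open sets $V_\pm$
do not depend on $\psi$.

\begin{lemma}\label{basic}
\ \par\nobreak
\begin{enumerate}
\item[(a)] For each compact $K\subset V_+$ there is $f\in\calp_+$ such
that $f>0$ and $dd^cf\geq dd^c\psi$ near $K$.
\item[(b)] Let $g\geq0$ be a smooth function on $X$ which vanishes for
$t\ll0$, is psh outside a compact set $K\subset V_+$, and satisfies
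$dd^cg\geq-C\,dd^c\psi$ near $K$. Then $\{g>0\}\subset V_+$.
\item[(c)] A psh function $f_0\geq0$ on $X$, not necessarily
continuous, which vanishes for $t\ll0$, vanishes on $V_-$. In
particular, $\bar V_+\cap V_-=\emptyset$.
\item[(d)] One has $\psi\leq\max_{\{t=s\}}\psi$ on
$\{t\leq s\}\setminus V_-$. Moreover, $V_+\cup V_-\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $f_0\geq0$ be psh and vanish on $\{t\leq a\}$. Given $\delta>0$,
choose $\epsilon>0$ with $\epsilon\psi<\delta$ on
$\{a-1\leq t\leq a\}$, and put
\begin{equation}\label{strictify}
f:=\one_{\{t>a-1\}}\max(f_0+\epsilon\psi-\delta,0).
\end{equation}
This function is psh. To obtain (a), take $f_0\in\calp_+$ and
$\delta$ with $f_0>\delta$ on $K$, and use $f/\epsilon$. For (b), note
that $g+Cf\in\calp_+$ when $f$ is as in (a).

To prove (c), let $x\in V_-$, and choose $g\in\calp_-$ with
$dd^cg\geq dd^c\psi$ on a neighbourhood $O$ of $x$. With $f$ given by
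\eqref{strictify}, the current $f\,dd^cg\wedge(dd^c\psi)^{m-2}$ has
compact support. Its $dd^c$ is a positive measure of total mass
zero, hence vanishes. On $O$, by \eqref{max}, this measure is at least
\[
dd^cf\wedge(dd^c\psi)^{m-1}\geq\epsilon\one_{\{f>0\}}(dd^c\psi)^m .
\]
Therefore $f_0\leq\delta$ almost everywhere on $O$, and
$f_0(x)\leq\delta$ by the mean value inequality. Now let $\delta\to0$.

If $c>\max_{\{t=s\}}\psi$, then
$\one_{\{t\leq s\}}\max(\psi-c,0)\in\calp_-$. This gives the first
part of (d). If $V_+$ and $V_-$ were both empty, the non-constant psh
function $\psi$ would attain its maximum on $\{t=0\}$.
\end{pf}

\subsection{A domination principle}

For $s\in\R$, consider the psh function
\[
h_s:=\big(\sup\{f\in\calp_+\ |\ f\leq1\text{ on }\{t\leq s+1\}\}\big)^*
\quad\text{on }\{t<s+1\},
\]
where $*$ denotes the upper semicontinuous regularization. We call
the functions under the supremum {\bf competitors}. Every
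$f\in\calp_+$ has a positive multiple which is a competitor. We have
$0\leq h_s\leq1$. Also, $h_s$ vanishes outside $\bar V_+$, and almost
everywhere outside $V_+$.

\begin{claim}\label{maximal}
$(dd^ch_s)^m=0$ on $\{t<s+1\}$.
\end{claim}

\begin{pf}
By Choquet's lemma, there are competitors $f_j$ increasing to $h_s$
almost everywhere. In a coordinate ball $O\Subset\{t<s+1\}$, replace
$f_j$ by the largest psh function with the same boundary values. The
new functions are again competitors increasing to $h_s$ almost
everywhere, and their Monge--Amp\`ere measures vanish on $O$.
\end{pf}

\begin{definition}
We say that $V_+$ is {\bf thin} if
\begin{enumerate}
\item[(T1)] the volume of $V_+\cap\{-R-1\leq t\leq-R\}$ stays bounded
as $R\to+\infty$;
\item[(T2)] for each $s$, the function $h_s$ tends to $0$ uniformly
as $t\to-\infty$.
\end{enumerate}
Thinness of $V_-$ is the mirror condition.
\end{definition}

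\begin{lemma}\label{domination}
Assume that $V_+$ is thin, and that $\psi<c$ on $\6V_+\cap\{t=s\}$,
for some $c,s\in\R$. Then
\begin{enumerate}
\item[(a)] the set $\bar V_+\cap\{t\leq s,\ \psi\geq c'\}$ is compact
for each $c'>c$;
\item[(b)] $\psi\leq c$ on $\6V_+\cap\{t\leq s\}$.
\end{enumerate}
\end{lemma}

\begin{pf}
Write $h=h_s$. The compact set $\bar V_+\cap\{t=s,\ \psi\geq c\}$ lies
in $V_+$, so some competitor $f_0$ is positive on it. For small
$\epsilon>0$, the function $v:=\epsilon(\psi-c)$ then satisfies
$v<f_0\leq h$ on a neighbourhood of $\bar V_+\cap\{t=s\}$. Put
\[
w:=\max(h,v),\qquad D:=\{t<s,\ h<v\}.
\]
The set $D$ is open. By Lemma \ref{basic} (c) and (d), $w$ is bounded
on $\bar V_+\cap\{t\leq s\}$.

\medskip

{\bf Step 1:} Let $f$ be either $h$ or a competitor, and $T:=dd^cf$.
We prove that
\begin{equation}\label{comparison}
T\wedge(dd^ch)^{m-1}=0\text{ on }D\quad\Longrightarrow\quad
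T\wedge(dd^c\psi)^{m-1}=0\text{ on }D.
\end{equation}
The closed positive current
$S:=T\wedge\sum_{j=0}^{m-2}(dd^cw)^j\wedge(dd^ch)^{m-2-j}$ is
supported in $\bar V_+$. Hence $(w-h)S$ vanishes near $\{t=s\}$. Let
$\chi_R:=\chi(t+R)$, where $\chi$ is smooth, non-decreasing, equal to
$0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For large $R$,
integration by parts gives
\begin{equation}\label{flux}
\int_{\{t<s\}}\chi_R\,T\wedge\big((dd^cw)^{m-1}-(dd^ch)^{m-1}\big)
=\int_{\{t<s\}}(w-h)\,S\wedge dd^c\chi_R .
\end{equation}

We estimate the right hand side by the method of Chern, Levine and
Nirenberg. Let $\Sigma_j:=\{-R-1-j\leq t\leq-R+j\}$, and let
$\xi_j\geq0$ be a function of $t+R$ which equals $1$ on $\Sigma_j$
and is supported in $\Sigma_{j+1}$. The forms $dd^c(\xi_j\omega^p)$
and $dd^c\chi_R$ are bounded independently of $R$. If $T'$ is a closed
positive current of bidimension $(p+1,p+1)$ supported in $\bar V_+$,
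and $w'$ is $w$ or $h$, then
\[
\int_{\Sigma_j}dd^cw'\wedge T'\wedge\omega^p
\leq\int w'\,T'\wedge dd^c(\xi_j\omega^p)
\leq C\int_{\Sigma_{j+1}}T'\wedge\omega^{p+1}.
\]
Here only the bound for $w'$ on $\bar V_+$ is used. In the same way,
the mass of $T$ on $\Sigma_j$ is at most
$C\int_{\Sigma_{j+1}}f\omega^m$. Since $f\leq h$, the right hand side
of \eqref{flux} is $O\big(\int_{\Sigma_m}h\,\omega^m\big)$. By (T1)
and (T2), it tends to $0$. Together with \eqref{max}, this gives
\[
\int_D\chi_R\,T\wedge(dd^cv)^{m-1}\leq
\int_D\chi_R\,T\wedge(dd^ch)^{m-1}+o(1),\qquad R\to\infty,
\]
and \eqref{comparison} follows.

\medskip

{\bf Step 2:} We apply \eqref{comparison} twice. For $f=h$, its
hypothesis holds by Claim \ref{maximal}. Thus
$dd^ch\wedge(dd^c\psi)^{m-1}=0$ on $D$. It follows that $h$ is
pluriharmonic on $D$ outside a nowhere dense analytic set and, being
bounded, on all of $D$. Since $m\geq2$, the hypothesis of
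\eqref{comparison} now holds for every competitor $f$. By Lemma
\ref{basic} (a), $D$ does not meet $V_+$. As $D$ is open, we obtain
\begin{equation}\label{dominated}
h\geq\epsilon(\psi-c)\quad\text{on }\bar V_+\cap\{t<s\}.
\end{equation}
In view of (T2), this proves (a).

\medskip

{\bf Step 3:} The set $\bar V_+\cap\{t<s,\ \psi>c\}$ is open. Indeed,
on a small ball around any of its points, \eqref{dominated} gives
$\min(h,\delta)=\delta\one_{\bar V_+}$ for some $\delta>0$. This
function is in $W^{1,2}$ and takes at most two values, so it is
constant almost everywhere. The ball meets $V_+$, hence the constant
is $\delta$, and the ball lies in $\bar V_+$.

Let $c'>c$. By the above, $g:=\one_{\bar V_+}\kappa(\psi-c')$ is
smooth and psh on $\{t<s\}$. By (a), it vanishes for $t\ll0$. Take
$r>0$ so small that $\psi<c$ on $\6V_+\cap\{s-2r\leq t\leq s\}$. Let
$\xi\geq0$ be a smooth function of $t$, equal to $1$ for $t\leq s-2r$
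and to $0$ for $t\geq s-r$. Then $\xi g$ is psh outside the compact
set
\[
\bar V_+\cap\{s-2r\leq t\leq s-r,\ \psi\geq c'\}\subset V_+ .
\]
By \eqref{adm} and Lemma \ref{basic} (b), $\xi g$ vanishes on $\6V_+$.
Letting $r\to0$ and $c'\to c$, we obtain (b).
\end{pf}

\begin{proposition}\label{notboth}
The sets $V_+$ and $V_-$ cannot both be thin.
\end{proposition}

\begin{pf}
Suppose that they are. If $V_+=X$, then Lemma \ref{domination} (a)
with $c=-1$ and $c'=0$ says that $\{t\leq s\}$ is compact, which is
false. Likewise $V_-\neq X$. The open sets $V_\pm$ are disjoint and
$X$ is connected, so $B:=X\setminus(V_+\cup V_-)$ is non-empty. It
contains $\6V_+$ and $\6V_-$. We claim that
\begin{equation}\label{level}
\psi<c\text{ on }B\cap\{t=s\}\quad\Longrightarrow\quad
\psi\leq c\text{ on }B.
\end{equation}

By the mirror version of Lemma \ref{domination} (b), $\psi\leq c$ on
$\6V_-\cap\{t\geq s\}$. For $c'>c$, the function
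$g:=\one_{X\setminus V_-}\kappa(\psi-c')$ is therefore smooth and psh
on $\{t>s\}$. Take $r>0$ so small that $\psi<c$ on
$B\cap\{s\leq t\leq s+2r\}$. Let $\xi\geq0$ be a smooth function of
$t$, equal to $0$ for $t\leq s+r$ and to $1$ for $t\geq s+2r$. Then
$\xi g$ is psh outside the compact set
\[
\{s+r\leq t\leq s+2r,\ \psi\geq c'\}\setminus V_-\subset V_+ .
\]
By Lemma \ref{basic} (b), $\xi g=0$ on $B$. Letting $r\to0$ and
$c'\to c$, we find that $\psi\leq c$ on $B\cap\{t\geq s\}$. The mirror
argument deals with $B\cap\{t\leq s\}$, and \eqref{level} is proved.

By \eqref{level}, $B$ meets every level set of $t$, and the maximum
of $\psi$ on $B\cap\{t=s\}$ does not depend on $s$. This holds for
every admissible function, with the same set $B$. Now take
$\zeta\in C_c^\infty(\R)$ with $\zeta\geq0$, $\zeta(0)=1$ and
$\zeta(1)=0$. By \eqref{adm}, $\psi+\epsilon\zeta(t)$ is admissible for
small $\epsilon>0$. Its maxima on $B\cap\{t=0\}$ and on
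$B\cap\{t=1\}$ differ by $\epsilon$, a contradiction.
\end{pf}

\subsection{Infinite cyclic coverings}

Suppose that $\Gamma=\langle\gamma\rangle\cong\Z$. There exist smooth
functions $t$ on $X$ such that $t\circ\gamma-t$ is a positive
constant. Any such $t$ is a height function, and the forms $dt$,
$d^ct$, $dd^ct$ descend to $N$.

\begin{theorem}\label{psef}
In this situation, assume that $X$ carries an admissible function
$\psi$. Then exactly one of the forms $dd^ct$, $-dd^ct$ is
pseudoeffective on $N$. If it is $dd^ct$, then $V_-=\emptyset$, and
$\psi$ is bounded on $\{t\leq0\}$.
\end{theorem}

\begin{pf}
If $dd^ct$ is pseudoeffective, there is a psh function
$u\not\equiv-\infty$ on $X$ with $u\leq t$. By Lemma \ref{basic} (c),
$\max(u+k,0)$ vanishes on $V_-$ for all $k$. Thus $u=-\infty$ on the
open set $V_-$, which must be empty. Lemma \ref{basic} (d) now gives
the bound for $\psi$. It also shows that the two forms cannot both be
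pseudoeffective.

By Proposition \ref{notboth} and symmetry, it remains to prove that
$V_+$ is thin when $dd^ct$ is not pseudoeffective. Condition (T1) is
clear. Let $\eta$ be the Gauduchon metric given by Lamari's lemma,
and put $\Delta f:=dd^cf\wedge\eta^{m-1}/\eta^m$. The image of
$\Delta$ on $C^\infty(N)$ consists of the functions with zero integral
against $\eta^m$. Hence there is $\tau\in t+C^\infty(N)$ such that
$\Delta\tau$ is a negative constant. Since $d\tau$ is bounded,
$\Delta e^{\lambda\tau}<0$ for small $\lambda>0$. Choose $C$ with
$Ce^{\lambda\tau}\geq1$ on $\{t=s+1\}$. A competitor $f$ vanishes for
$t\ll0$, so the maximum principle gives $f\leq Ce^{\lambda\tau}$ on
$\{t\leq s+1\}$. Therefore $h_s\leq Ce^{\lambda\tau}$, which gives (T2).
\end{pf}

\begin{remark}
Pan, Sheng and You \cite{PSY} proved, by a different method, that the
class of the weight bundle of a compact LCK manifold is
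pseudoeffective. In Theorem \ref{psef} no LCK metric is given.
\end{remark}

\subsection{Coverings with infinitely many ends}

\begin{theorem}\label{cantor}
If $X$ has infinitely many ends, it carries no strictly psh function.
\end{theorem}

\begin{pf}
Suppose that $\psi>0$ is strictly psh. Let $d$ be the distance defined
by $\omega$, and let $K$ be a closed ball whose complement has at
least two unbounded components. Write $X\setminus K=A_+\sqcup A_-$,
where each of $A_\pm$ is a union of components, at least one of them
unbounded. The sets $A_\pm\cup K$ are connected.

Let $t_0$ be the Lipschitz function equal to $\pm d(\cdot,K)$ on
$A_\pm\cup K$. Choose a point $x_0$, and $\xi\in C_c^\infty(X)$ with
$\sum_{g\in\Gamma}\xi\circ g^{-1}=1$. Then
$t:=\sum_g t_0(gx_0)\,\xi\circ g^{-1}$ is a height function, and
$t-t_0$ is bounded. A continuous psh function $f\geq0$ belongs to
$\calp_\pm$ exactly when $\supp f\setminus A_\pm$ is bounded. So, for
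$g\in\Gamma$ and a sign $\sigma$, Lemma \ref{basic} (c) gives
\begin{equation}\label{disjoint}
gA_\sigma\cap A_+=\emptyset\quad\Longrightarrow\quad
gV_\sigma\subset V_-\subset X\setminus\bar V_+ .
\end{equation}
We shall show that $V_+$ and $V_-$ are thin, contradicting
Proposition \ref{notboth}.

\medskip

{\bf Step 1:} For $R,r>0$, put
$E_{R,r}:=\{y\in A_-\ |\ R\leq d(y,K)\leq R+r\}$. Let $L(r)$ be the
number of $g\in\Gamma$ with $d(K,gK)\leq r$; it is finite. Let
$x\in X$, and let $G\subset\Gamma$ be such that $g^{-1}x\in E_{R,r}$
for all $g\in G$. We claim that if the sets $gA_+$, $g\in G$, meet
pairwise, then $|G|\leq L(r)$.

Otherwise, $d(gK,g'K)>r$ for some $g,g'\in G$. The connected set
$g'K$ lies in $gA_+$ or in $gA_-$. In the first case, every path from
$x\in gA_-$ to $g'K$ crosses $gK$. This gives $d(x,g'K)>R+r$, which is
false. Thus $g'K\subset gA_-$, and similarly $gK\subset g'A_-$. The
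connected set $g(A_+\cup K)$ then misses $g'K$ and meets $g'A_-$, so
it lies in $g'A_-$. Hence $gA_+\cap g'A_+=\emptyset$, a contradiction.

\medskip

{\bf Step 2:} If $g^{-1}x$ and $g'^{-1}x$ belong to $V_+$, then
$gA_+$ meets $g'A_+$, by \eqref{disjoint}. By Step 1, each
$\Gamma$-orbit has at most $L(r)$ points in $V_+\cap E_{R,r}$. The
volume of this set is therefore at most $L(r)\operatorname{Vol}(N)$.
This proves (T1) for $V_+$, and by symmetry for $V_-$.

\medskip

{\bf Step 3:} Both $V_+$ and $V_-$ are non-empty. By Lemma
\ref{basic} (d), we may assume that $V_+\neq\emptyset$. Take
$r=2\operatorname{diam}N$. Since no end of $X$ is isolated, $A_-$
contains infinitely many ends. For large $R$ we can thus find
$L(r)+1$ points of $A_-$ at distance $R+r/2$ from $K$, with mutual
distances greater than $r$. Then every orbit has more than $L(r)$
points in $E_{R,r}$. By Step 1, two translates of $A_+$ are disjoint,
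and \eqref{disjoint} gives $V_-\neq\emptyset$.

\medskip

{\bf Step 4:} Choose small open balls $O_\pm\subset V_\pm$, a compact
set $Q$ with $\Gamma Q=X$, and a connected, relatively compact open
set $W\supset Q\cup O_+\cup O_-$. There is $\theta<1$ with the
following property: a psh function $W\to[0,1]$ which vanishes on
$O_+$ or on $O_-$ is at most $\theta$ on $Q$. This follows from
compactness in $L^1_{loc}$, Hartogs' lemma and the maximum principle.

Let $x\in gQ$ with $t(x)\ll0$. Then $gK\subset A_-$. The connected set
$A_+\cup K$ lies in one of the sets $gA_\pm$, and so misses the other
one, say $gA_\sigma$. By \eqref{disjoint}, $h_s$ vanishes on
$gO_\sigma$, whence $h_s(x)\leq\theta\sup_{gW}h_s$. Therefore
\[
\limsup_{t\to-\infty}h_s\leq\theta\limsup_{t\to-\infty}h_s .
\]
This proves (T2) for $V_+$, and by symmetry for $V_-$.
\end{pf}

\section{Construction of an LCK potential}\label{potential}

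In this section $(M,\omega)$ is a compact Hermitian manifold,
$\dim M\geq2$, and $\tilde M\to M$ is a covering with group
$\langle\gamma\rangle\cong\Z$ which carries a strictly psh function
$\psi>0$. We fix a smooth function $t$ with $t\circ\gamma=t+1$. The
preimage of $K\subset M$ in $\tilde M$ is denoted by $\tilde K$.

\subsection{Positivity along compact subsets}

\begin{definition}
A smooth closed real $(1,1)$-form $\alpha$ on $M$ is {\bf nef along} a
compact set $K$ if for each $\epsilon>0$ there is $f\in C^\infty(M)$
such that $\alpha+dd^cf+\epsilon\omega$ is positive definite on $T_xM$
for all $x\in K$.
\end{definition}

The next lemma is a form of P\u aun's criterion (\cite{Pa}, see also
\cite[Section 3]{DP}). We include the proof of the version we need.

\begin{lemma}\label{paun}
Let $Y\subset M$ be a closed analytic subset. Assume that the
pull-back of $\alpha$ to every resolution of every irreducible
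subvariety of $Y$ of positive dimension is pseudoeffective. Then
$\alpha$ is nef along $Y$.
\end{lemma}

\begin{pf}
We use induction on $\dim Y$, the case of finite $Y$ being clear. Fix
$0<2\delta<\epsilon$. For each component $Y_i$ of maximal dimension,
let $\pi_i:\hat Y_i\to Y_i$ be a resolution obtained by blow-ups with
smooth centres. There is a quasi-psh function $q_i$ on $\hat Y_i$,
smooth outside the exceptional divisor, such that
$\pi_i^*\omega+dd^cq_i$ dominates a Hermitian form $\omega_i$.
Demailly's regularization gives a quasi-psh function $p_i$, smooth
outside a nowhere dense analytic set, with
$\pi_i^*\alpha+dd^cp_i\geq-\delta\omega_i$.

Let $Z$ be the union of the singular locus of $Y$, its components of
smaller dimension, and the images of these analytic sets and
exceptional divisors. Then $\dim Z<\dim Y$. Choose a function $q$ on
$M$ which is smooth outside $Z$, tends to $-\infty$ along $Z$, and
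has $dd^cq\geq-\omega$ (\cite[Lemma 2.1]{DP}). The functions
$p_i+\delta q_i+\delta q$ define a smooth function $f_1$ on
$Y\setminus Z$. It tends to $-\infty$ along $Z$, and
$\alpha+dd^cf_1+\epsilon\omega>0$ on $T(Y\setminus Z)$.

By induction, there is $f_2\in C^\infty(M)$ with
$\alpha+dd^cf_2+\epsilon\omega>0$ on a neighbourhood $O$ of $Z$. For
large $C$, the regularized maximum of $f_1$ and $f_2-C$ on $Y$ equals
$f_1$ outside a compact subset of $O$, and equals $f_2-C$ near $Z$.
Extend it to $f\in C^\infty(M)$ with $f=f_2-C$ near $Z$. Then
$\alpha+dd^cf+\epsilon\omega$ is positive on $TM$ near $Z$, and on
$TY$ at the other points of $Y$. To make it positive in the normal
directions, add to $f$ a large multiple of $\sum\xi_j|g_{jk}|^2$,
where $(\xi_j)$ is a partition of unity and $(g_{jk})_k$ are local
generators of the ideal of $Y$.
\end{pf}

\begin{lemma}\label{positive}
Let $K\subset M$ be compact. Assume that $dd^ct$ is nef along $K$, and
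that $\psi$ is bounded on $\tilde K$. Then there is
$u\in t+C^\infty(M)$ with $dd^cu>0$ on a neighbourhood of $K$. The
same holds with $-t$ in place of $t$.
\end{lemma}

\begin{pf}
For a smooth real function $\zeta$, completing the square gives
\begin{equation}\label{square}
dd^c(\zeta^2e^\psi)\geq
e^\psi\big(\zeta^2dd^c\psi-2\,d\zeta\wedge d^c\zeta+2\zeta\,dd^c\zeta\big).
\end{equation}
Choose $a>0$ with $dd^c\psi\geq a\omega$ on $\{0\leq t\leq1\}$, and a
smooth function $\xi$ supported in $[-2,2]$ and equal to $1$ on
$[-1,1]$. Given $\epsilon>0$, take $\tau\in t+C^\infty(M)$ with
$dd^c\tau\geq-\epsilon\omega$ at the points of $K$. For $R\geq1$, put
\[
\zeta:=\xi(\tau/R),\qquad
F:=\sum_{k\in\Z}(\zeta^2e^\psi)\circ\gamma^k\in C^\infty(M).
\]
We have
$dd^c\zeta=R^{-1}\xi'\,dd^c\tau+R^{-2}\xi''\,d\tau\wedge d^c\tau$, and
the forms $d\tau$, $dd^c\tau$ are $\gamma$-invariant. At each point, at
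most $4R+1$ terms of the sum contribute. For large $R$, $\zeta=1$ on
$\{0\leq t\leq1\}$. As $e^\psi$ is bounded on $\tilde K$, summation of
\eqref{square} shows that at the points of $K$
\[
dd^cF\geq(a-C_\tau/R)\,\omega+b\,dd^c\tau .
\]
Here $C_\tau$ does not depend on $R$, and $b$ is a function with
$|b|\leq b_0$, where $b_0>0$ depends only on $\xi$ and
$\sup_{\tilde K}\psi$. Hence, at the points of $K$,
\[
dd^c(F+b_0\tau)\geq(a-C_\tau/R-2b_0\epsilon)\,\omega .
\]
Choose first $\epsilon$ small, then $R$ large, and put
$u:=\tau+F/b_0$.
\end{pf}

\subsection{From a nef class to an automorphic potential}

By Theorem \ref{psef}, after replacing $(\gamma,t)$ by
$(\gamma^{-1},-t)$ if necessary, we may assume that $\psi$ is bounded
on $\{t\leq0\}$.

\begin{proposition}\label{nef}
The form $dd^ct$ is nef along $M$.
\end{proposition}

\begin{pf}
Let $Y\subset M$ be an irreducible subvariety of positive dimension,
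and $N\to Y$ a resolution. If $Y$ is a curve, both forms $\pm dd^ct$
are pseudoeffective on $N$, because they are exact. Let $\dim Y\geq2$,
and let $X$ be a component of $N\times_M\tilde M$. The map
$X\to\tilde M$ is an immersion outside a nowhere dense analytic set.
The pull-back of $\psi$ is thus a non-constant psh function, and $X$
is not compact. Consequently there are finitely many components $X$,
and each is an infinite cyclic covering of $N$. The pull-back of $\psi$
is admissible, since the required inequalities hold on $\tilde M$.
Theorem \ref{psef} shows that one of $\pm dd^ct$ is pseudoeffective on
$N$. If it is $-dd^ct$, then $\psi$ is bounded on
$\tilde Y\cap\{t\geq0\}$, and hence on $\tilde Y$.

By Lemma \ref{paun}, it now suffices to show that there is no $Y$ as
above with $\psi$ bounded on $\tilde Y$. Otherwise, take one of
minimal dimension. Its proper subvarieties are finite, since
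boundedness is inherited by subvarieties. By the first paragraph and
Lemma \ref{paun}, one of $\pm dd^ct$ is nef along $Y$. (The sign does
not depend on the resolution, because pseudoeffectivity is invariant
under modifications.) Lemma \ref{positive} gives
$u\in\pm t+C^\infty(M)$ with $dd^cu>0$ near $Y$. But $d^cu$ is a form
on $M$, so $\int_Y(dd^cu)^{\dim Y}=0$ by Stokes' theorem. This is a
contradiction.
\end{pf}

\begin{theorem}\label{cyclic}
The covering $\tilde M$ carries a proper LCK potential.
\end{theorem}

\begin{pf}
Take $c>\sup_{\{t\leq0\}}\psi$. The smooth psh function
$f:=\kappa(\psi-c)$ vanishes on $\{t\leq0\}$ and is strictly psh on
$\{\psi>c\}$. The closed invariant set
\[
\tilde K:=\bigcap_{k\in\Z}\gamma^k\{\psi\leq c\}
\]
is the preimage of a compact, possibly empty, set $K\subset M$. By
Proposition \ref{nef} and Lemma \ref{positive}, some
$u\in t+C^\infty(M)$ is strictly psh on an open set
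$W\supset\tilde K$.

The compact set $\{0\leq u\leq3\}\setminus W$ is covered by finitely
many translates of $\{\psi>c\}$. Let $f_1$ be the sum of the
corresponding translates of $f$. For large $C$, the function
$\rho:=\kappa(u)+Cf_1\geq0$ is psh on $\{u<3\}$, positive and strictly
psh on $\{0<u<3\}$, and zero for $u\ll0$. Let $\xi\geq0$ be a smooth
function of $u$, equal to $1$ for $u\leq2$ and to $0$ for $u\geq3$.
Then $\xi\rho$ has compact support. For $\lambda>1$, put
\[
\phi:=\sum_{k\in\Z}\lambda^{-k}\,(\xi\rho)\circ\gamma^k .
\]
This function is smooth and positive, and $\phi\circ\gamma=\lambda\phi$.
Consider the terms of the sum on the compact fundamental domain
$\{1\leq u\leq2\}$. Those with $k<0$ are psh, the one with $k=0$ is
strictly psh, the one with $k=1$ is $O(1/\lambda)$ in the $C^2$-norm,
and the others vanish. Hence $\phi$ is strictly psh for large
$\lambda$. Finally, $\phi:\tilde M\to\R^{>0}$ is proper, because
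$\lambda^{-t}\phi$ is a positive function on $M$.
\end{pf}

\section{Embedding into Hopf manifolds}\label{embedding}

\subsection{Filling the covering of a surface}

When $\dim M\geq3$, Theorem \ref{cyclic} allows us to apply
\cite[Theorem 3.4]{OV1}. For surfaces, the filling theorem of Rossi
and Andreotti--Siu used there is false in general. We replace it by
the following result of Marinescu and Dinh
(\cite[Theorem 1.2]{MD}).

\begin{quote}
Let $X$ be a complex manifold, $\dim X\geq2$, with a proper strictly
psh function $G:X\to\R$ which is unbounded below. Then $X$ is an open
subset of a normal Stein space $X_c$, such that the sets
$(X_c\setminus X)\cup\{G\leq a\}$ are compact.
\end{quote}

In this subsection $M$ is a compact surface, and $\phi$ is a proper
LCK potential on an infinite cyclic covering $\tilde M$, with
$\phi\circ\gamma=\lambda\phi$, $\lambda>1$. After rescaling, $1$ is a
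regular value of $\phi$. Put $U:=\{\phi<1\}$. We apply Section
\ref{ends} with $t=\log_\lambda\phi$ and $\psi=\phi$. Clearly
$V_+=\tilde M$. Hence $V_-=\emptyset$, and $-dd^ct$ is not
pseudoeffective.

The next proof combines Grauert's bumping method with the
Fourier--Laplace transform on a periodic manifold. The latter goes
back to Taubes \cite{Ta}, and is used for class VII surfaces in
\cite{Op,Li}.

\begin{lemma}\label{dbar}
Let $b>1$, and let $\beta$ be a smooth $\bar\6$-closed $(0,1)$-form on
$\{\phi<b\}$ which vanishes for $t\ll0$. Then $\beta=\bar\6g$ for a
smooth function $g$ on a neighbourhood of $\{\phi\leq1\}$.
\end{lemma}

\begin{pf}
{\bf Step 1:} Fix $1<a<b$. We claim that each $\bar\6$-closed
$L^2$-form $\beta_0$ of type $(0,1)$ on $\{1<\phi<b\}$ agrees on
$\{1<\phi<a\}$ with a $\bar\6$-closed form on $\{1<\phi<\lambda b\}$
whose $L^2$-norm is at most $C\|\beta_0\|$.

Choose smooth functions $\xi_1,\dots,\xi_l\geq0$ with compact supports
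in coordinate balls $O_j\Subset\{\phi>a\}$, such that $\sum\xi_j\geq1$
on $\{b\leq\phi\leq\lambda b+1\}$. Choose $0<\epsilon<1$ such that all
$\phi_j:=\phi-\epsilon(\xi_1+\dots+\xi_j)$ are strictly psh. Let
$b\leq c\leq\lambda b$, and let $\beta'$ be a $\bar\6$-closed
$L^2$-form on $\{\phi>1,\ \phi_{j-1}<c\}$. On the bounded pseudoconvex
set $O_j\cap\{\phi_{j-1}<c\}$, H\"ormander's theorem gives
$\beta'=\bar\6g'$ with $\|g'\|\leq C\|\beta'\|$. Let
$\chi_j\in C_c^\infty(O_j)$ be equal to $1$ near $\supp\xi_j$. The
form $\beta'-\bar\6(\chi_jg')$ vanishes near $\supp\xi_j$, so it
extends by zero to $\{\phi>1,\ \phi_j<c\}$. In $l$ steps we pass from
$\{1<\phi<c\}$ to $\{1<\phi<c+\epsilon\}$. Finitely many repetitions
prove the claim.

Apply the claim successively on the translates
$\{\lambda^k<\phi<\lambda^kb\}$, $k\geq0$. We obtain a $\bar\6$-closed
form $\hat\beta$ on $\tilde M$ which equals $\beta$ on $\{\phi<a\}$,
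and whose $L^2$-norm on $\{k\leq t\leq k+1\}$ grows at most
exponentially with $k$.

\medskip

{\bf Step 2:} For $z\in\C^*$, let $L_z$ be the flat line bundle on $M$
whose sections are the functions $g$ with $g\circ\gamma=zg$. Its
metric $|g|^2|z|^{-2t}$ has curvature proportional to
$\log|z|\,dd^ct$. By Lamari's lemma, there is a Gauduchon metric for
which $\deg L_z$ is a non-zero multiple of $\log|z|$. Line bundles of
negative degree have no non-zero sections. By Grauert's semicontinuity
theorem, the spaces $H^0(L_z)$ and
$H^2(L_z)=H^0(K_M\otimes L_z^{-1})^*$ therefore vanish for $z$ outside
a discrete subset of $\C^*$. For such $z$, the Riemann--Roch formula
gives $h^1(L_z)=-\chi(\calo_M)$.

The surface $M$ has no rational curves, since they would lift to
$\tilde M$. By the Enriques--Kodaira classification,
$\chi(\calo_M)\geq0$ (\cite[Chapter VI]{BHPV}). Thus
$H^0(L_z)=H^1(L_z)=0$ on circles $|z|=r$ of arbitrarily large radius.

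\medskip

{\bf Step 3:} On such a circle, for $r$ large, the series
$\beta_z:=\sum_kz^{-k}(\gamma^k)^*\hat\beta$ converges in $L^2_{loc}$,
uniformly in $z$, to a $\bar\6$-closed form with values in $L_z$.
There is a unique section $g_z$ of $L_z$ with $\bar\6g_z=\beta_z$. It
depends continuously on $z$, because the operators $\bar\6$ on the
sections of $L_z$ form a continuous family of injective operators
$W^{1,2}\to L^2$ with closed range. The mean value of $\beta_z$ over
the circle is $\hat\beta$. Hence the mean value $g$ of $g_z$ satisfies
$\bar\6g=\hat\beta$. By elliptic regularity, $g$ is smooth on
$\{\phi<a\}$.
\end{pf}

\begin{proposition}\label{filling}
There is a normal Stein surface $\tilde M_c=\tilde M\cup\{o\}$, and
$\gamma^{-1}$ extends to an automorphism of $\tilde M_c$ which
contracts it to the point $o$.
\end{proposition}

\begin{pf}
Let $F$ be holomorphic on $U$. Since $V_-=\emptyset$, the argument of
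Lemma \ref{basic} (d) gives
\begin{equation}\label{maxprinciple}
\sup_{\{\phi\leq a\}}|F|=\max_{\{\phi=a\}}|F|,\qquad 0<a<1 .
\end{equation}
As in \cite{OV1}, it follows that $F$ has a limit as $\phi\to0$.
Indeed, a subsequence of $F\circ\gamma^{-k}$ converges to a
holomorphic function on $\tilde M$. Its modulus has the same maximum
on all level sets of $\phi$, so it is a constant $c$. Applying
\eqref{maxprinciple} to $F-c$, we see that $F\to c$.

Let $\phi(p)=1$, and let $P$ be the Levi polynomial of $\phi$ at $p$.
Near $p$, the only zero of $P$ in $\{\phi\leq1\}$ is $p$. Let $\chi$ be
a cut-off function with small support, equal to $1$ near $p$. Lemma
\ref{dbar} applies to $\beta=P^{-1}\bar\6\chi$, with $b$ close to $1$.
The function $\chi/P-g$ is holomorphic on $U$, and its modulus tends
to infinity at $p$. Using compactness of $\{\phi=1\}$ and subtracting
constants, we obtain $F_1,\dots,F_l\in\calo(U)$ which tend to $0$ as
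$\phi\to0$, and whose common zero set $Z$ lies in $\{\phi\leq a\}$ for
some $a<1$. On each irreducible component of $Z$, the strictly psh
function $\phi$ attains its maximum. Hence $Z$ is discrete.

The function $\phi+\log\sum|F_i|^2$ is strictly psh on $U\setminus Z$
and tends to $-\infty$ as $\phi\to0$. In disjoint small balls around
the points $x\in Z$, replace it by its regularized maximum with
$\phi-C_x$, for $C_x$ large. The result $G_0$ is smooth and strictly
psh on $U$. By the maximum principle in these balls, it still tends to
$-\infty$ as $\phi\to0$. Let $\xi$ be a smooth function of $\phi$,
equal to $1$ for $\phi\leq1/3$ and to $0$ for $\phi\geq2/3$. For large
$C$, the function $G:=\xi G_0+C\phi$ is strictly psh, and is a proper
map of $\tilde M$ onto $\R$.

Let $\tilde M_c$ be the connected normal Stein space given by the
theorem of Marinescu and Dinh. A function $F\in\calo(\tilde M_c)$ has
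a limit $c$ as $\phi\to0$, and by the maximum principle $F=c$ on
$\tilde M_c\setminus\tilde M$. Since $\tilde M_c$ is Stein, this
complement is a single point $o$. The maps $\gamma^{\pm1}$ extend
continuously to $o$, hence holomorphically, by normality. The sets
$\{o\}\cup\{\phi<a\}$ form a basis of neighbourhoods of $o$, so
$\gamma^{-1}$ is a contraction.
\end{pf}

\subsection{The embedding theorem}

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold, $\dim M\geq2$. The following
are equivalent.
\begin{enumerate}
\item[(i)] Some Galois covering of $M$ with more than one end carries
a strictly plurisubharmonic function.
\item[(ii)] Some infinite cyclic covering of $M$ carries a proper LCK
potential.
\item[(iii)] $M$ embeds holomorphically into a linear Hopf manifold.
\end{enumerate}
Moreover, every covering as in (i) has exactly two ends and carries a
proper LCK potential, and its deck group maps onto $\Z$ with finite
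kernel.
\end{theorem}

\begin{pf}
(i) $\Rightarrow$ (ii). Let $X$ be the covering and $\Gamma$ its deck
group. By Theorem \ref{cantor}, $X$ has two ends. Let
$\Gamma_0\subset\Gamma$ be a finite normal subgroup such that
$\Gamma/\Gamma_0$ is infinite cyclic or infinite dihedral. Averaging
over $\Gamma_0$, we obtain a strictly psh function on
$\tilde M:=X/\Gamma_0$.

Suppose that $\Gamma/\Gamma_0$ is dihedral. Let $\gamma$ generate its
cyclic subgroup of index $2$, let $\iota$ be a reflection, and let
$t\circ\gamma=t+1$. Then $\iota$ acts on
$N:=\tilde M/\langle\gamma\rangle$, and $t+t\circ\iota$ is a function
on $N$. Hence $dd^ct$ is pseudoeffective on $N$ if and only if $-dd^ct$
is. This contradicts Theorem \ref{psef}. So $\Gamma/\Gamma_0\cong\Z$,
and Theorem \ref{cyclic} gives a proper LCK potential on $\tilde M$.
Its pull-back is a proper LCK potential on $X$. This also proves the
last assertion of the theorem.

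\medskip

(ii) $\Rightarrow$ (iii). For $\dim M\geq3$, this is
\cite[Theorem 3.4]{OV1}. For surfaces, it follows from Proposition
\ref{filling} by the argument of \cite{OV3}, which we recall. Let $H$
be the Banach space of bounded holomorphic functions on $U\cup\{o\}$
vanishing at $o$, and let $\mathfrak m$ be the maximal ideal of the
local ring at $o$. The operator $T:F\mapsto F\circ\gamma^{-1}$ on $H$
is compact by Montel's theorem. Its eigenvalues lie in the open unit
disc, because $T^kF\to0$ for each $F$. The map
$H\to\mathfrak m/\mathfrak m^2$ is surjective and $T$-equivariant, and
$T$ is invertible on the target. By the Riesz--Schauder theorem, there
is a finite-dimensional $T$-invariant subspace $W\subset H$, on which
$T$ is invertible, and which maps onto $\mathfrak m/\mathfrak m^2$.

The evaluation map $e:U\cup\{o\}\to W^*$ satisfies
$e\circ\gamma^{-1}=T^*\circ e$, and this relation extends it to
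$\tilde M_c$. It is an embedding near $o$, and $e(o)=0$. Since
$\gamma^{-1}$ is a contraction, $e$ is injective on $\tilde M_c$ and
is an immersion on $\tilde M$. It descends to an embedding
$M\to(W^*\setminus0)/\langle T^*\rangle$.

\medskip

(iii) $\Rightarrow$ (i). Take a component of the preimage of $M$ in
$\C^k\setminus0$. It is not compact, so it is an infinite cyclic
covering of $M$. The function $|z|^2$ is strictly psh on it.
\end{pf}

\begin{corollary}\label{separable}
A compact complex manifold $M$, $\dim M\geq2$, embeds into a linear
Hopf manifold if and only if it has a holomorphically separable Galois
covering $X$ with more than one end. It is enough that each point of
$X$ be isolated in a fibre of some holomorphic map $X\to\C^k$.
\end{corollary}

\begin{pf}
The covering found in the proof of (iii) $\Rightarrow$ (i) lies in
$\C^k$, so it is holomorphically separable. Separability implies the
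last condition, which we now assume. Let $x$ be isolated in
$F^{-1}(0)$. In a small coordinate ball centred at $x$, replace $|F|^2$
by its regularized maximum with $\epsilon(1+|z|^2)$, for small
$\epsilon>0$. This gives a smooth psh function on $X$ which is
strictly psh near $x$. A series of such functions with rapidly
decreasing positive coefficients is strictly psh on $X$.
\end{pf}

\begin{remark}\label{sharp1}
The hypotheses on the dimension and on the ends are both needed. All
infinite coverings of a curve of genus at least $2$ are Stein, while
the curves in Hopf manifolds are elliptic (see \cite{OV5}). A torus of
dimension $n\geq2$ is covered by $\C^n$, which has one end. On each of
its infinite cyclic coverings one can choose $t$ with $dd^ct=0$, so by
Theorem \ref{psef} the torus does not embed into a Hopf manifold.
\end{remark}

\begin{remark}\label{sharp2}
Although no growth condition is imposed, the function in (i) must
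exist on the whole covering. It is not enough to have one on each set
$\{t>a\}$.

Let $S$ be the blow-up of $\mathbb P^2$ at a point, $E$ the exceptional
curve, and $\ell$ a line disjoint from $E$. Let $X$ be the space of
non-zero vectors in $L:=\calo_S(-\ell-E)$, and $M$ the quotient of $X$
by $v\mapsto2v$. The sections of $L^*$ define a map $F:X\to\C^3$, which
is homogeneous of degree $1$ and is an immersion outside $X|_E$. Near
$E$, the bundle $L$ is isomorphic to the ample bundle
$\calo_S(2\ell-E)$. It thus has a Hermitian metric for which $|v|^{-2}$
is strictly psh over a neighbourhood of $E$. Put $t=\log_2|v|$. By
homogeneity, for each $a$ there is $C$ such that $|v|^{-2}+C|F|^2$ is
strictly psh on $\{t>a\}$.

On the other hand, the Laurent coefficients of a holomorphic function
on $X$ are sections of $\calo_S(k\ell+kE)$. They are zero for $k<0$
and vanish on $E$ for $k>0$. So all holomorphic functions on $X$ are
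constant on $X|_E$. Since $S$ is simply connected and $c_1(L)$ is
primitive, $X$ is simply connected. An embedding of $M$ into a Hopf
manifold would therefore lift to an immersion $X\to\C^k$, which is
impossible.
\end{remark}

\end{document}
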